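\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\title{Convergence of on-the-fly probability enhanced sampling\\ by the stochastic approximation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On-the-fly probability enhanced sampling (OPES) computes a free energy by feeding a recursive kernel density estimator, with shrinking bandwidth, back into the dynamics that produces its data. We prove that this loop converges almost surely to the exact free energy, for overdamped Langevin dynamics and periodic collective variables. The bias is not truncated, and no stability or adiabatic assumption is made. With the effective sample size bandwidth rule of OPES and $d\le4$ collective variables, the uniform error is $O(n^{-2/(d+4)}\sqrt{\log n})$ and a central limit theorem holds. In higher dimension we obtain convergence, with a rate, for more slowly decreasing bandwidths.
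\end{abstract}

\noindent{\bf Key words and phrases:} Free energy; Adaptive biasing potential; Recursive density estimation; Stochastic approximation algorithm.

\section{Introduction}

A free energy is minus the logarithm of a marginal density. It can rarely be estimated by plain simulation, because the sampling dynamics seldom leaves the well in which it starts. Adaptive biasing methods overcome this by adding to the potential a function built from the past of the trajectory. Well-known examples are metadynamics (Laio and Parrinello (2002)), its well-tempered version (Barducci, Bussi and Parrinello (2008)) and self-healing umbrella sampling (Marsili et al.\ (2006)). In the OPES method of Invernizzi and Parrinello (2020), now widely used, the bias is computed from a weighted kernel density estimator whose bandwidth shrinks during the run. To our knowledge, the convergence of this method has not been proved.

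The existing theory keeps the resolution fixed. Fort, Jourdain, Leli\`evre and Stoltz (2017, 2018) prove convergence when the collective variable takes finitely many values. Metadynamics with hills of fixed shape is studied by Dama, Parrinello and Voth (2014) through the ODE method, and by Jourdain, Leli\`evre and Zitt (2021). Badanin and Rogacheva (2026a, 2026b) analyse its deterministic adiabatic limit. Leli\`evre, Lin and Monmarch\'e (2025) obtain rates for a regularized mean-field scheme. The closest work is that of Bena\"{\i}m and Br\'ehier (2019). They prove the almost sure convergence of a reweighted scheme much like OPES, with a fixed positive kernel. That kernel keeps the bias and its derivatives bounded, but the limit is then a smoothed version of the free energy. Shrinking bandwidths are treated by Delyon and Portier (2021) in adaptive importance sampling, where each point is drawn directly from a known density, so that no dynamics can become trapped.

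Our starting point is the method of Mokkadem, Pelletier and Slaoui (2009). They estimate a density $f$ from independent observations $Z_n$ by the Robbins--Monro algorithm
\begin{equation}\label{sa}
f_n=(1-\g_n)f_{n-1}+\g_nK_{h_n}(\cdot-Z_n),
\end{equation}
where $K_h$ is a kernel of bandwidth $h$, and they read its bias and variance off the stepsize $(\g_n)$. The choice $\g_n=w_n/\sum_{k\le n}w_k$ gives the weighted estimators of Hall and Patil (1994). OPES is this algorithm, with weights, bandwidths and observations that all depend on its own output.

To describe it, let $\pi\propto e^{-U}dx$ be a probability on a manifold $\X$, and let $\xi:\X\to\T^d=\mathbb R^d/\mathbb Z^d$ be the collective variable. Let $f$ be the density of $\xi$ under $\pi$, and $F=-\log f$ the free energy. For a smooth function $V$ on $\T^d$, the overdamped Langevin dynamics biased by $V$ has generator and reversible probability
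\[
L_V=\Delta-\nabla(U+V\circ\xi)\cdot\nabla,\qquad \pi_V\propto e^{-U-V\circ\xi}dx .
\]
Let $K_h(z)=\sum_{m\in\mathbb Z^d}(2\pi h^2)^{-d/2}e^{-|z+m|^2/(2h^2)}$. We start from any point $Y_0\in\X$, with $f_0=1$, and always set
\begin{equation}\label{bias}
V_n=a\log(f_n+\e).
\end{equation}
On $[(n-1)\tau,n\tau]$ the path $(Y_t)$ follows the diffusion with generator $L_{V_{n-1}}$. We then put $X_n=Y_{n\tau}$ and $Z_n=\xi(X_n)$, and apply \eqref{sa} with
\begin{equation}\label{rule}
w_n=e^{V_{n-1}(Z_n)},\quad S_n=\sum_{k=1}^nw_k,\quad \g_n=\frac{w_n}{S_n},\quad
N_n=\frac{S_n^2}{\sum_{k=1}^nw_k^2},\quad h_n=\sigma N_n^{-\al}.
\end{equation}
The free energy is estimated by $F_n=-\log f_n$. Here $1/(1-a)$ is the bias factor, $N_n$ is the effective sample size, and Invernizzi and Parrinello take $\al=1/(d+4)$. Two features of their implementation are left out: we do not merge neighbouring kernels, and we normalize $f_n$ over the whole torus rather than over the explored region.

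The aim of this paper is to prove that $F_n$ converges to $F$ and to find the rate. The main difficulty is stability. A priori, $f_n$ may have peaks of height $n^{\al d}$ and $V_n$ slopes of order $n^\al$, so the algorithm might build narrow walls around its own trajectory. We rule this out by cutting time into blocks according to the stochastic approximation clock $\sum\g_k$. On each block the trajectory has small relative entropy with respect to a diffusion with frozen bias. A Feynman--Kac estimate then bounds the height of the new peaks by the power $a<1$ of the height of the old ones, up to logarithms. The pairing of entropy with Feynman--Kac bounds is borrowed from the theory of hydrodynamic limits (see Kipnis and Landim (1999)).

Once stability is known, we remove the Markovian dependence with the Poisson equation, as in Benveniste, M\'etivier and Priouret (1990). As in Bena\"{\i}m and Br\'ehier (2019), the weights cancel the bias in the mean field. The algorithm then behaves like \eqref{sa} with independent data and $n\g_n\to1$, up to an explicit factor in the variance.

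Section~\ref{s2} contains the results: stability in Subsection~\ref{s21}, the strong convergence rate in Subsection~\ref{s22}, and the central limit theorem and confidence intervals in Subsection~\ref{s23}. The proofs are given in Section~\ref{s3}.

\section{Assumptions and main results}\label{s2}

We work under the following assumptions.
\begin{description}
\item[(A1)] $\X$ is a compact connected smooth Riemannian manifold without boundary, of dimension $D$, and $dx$ is its normalized volume. The function $U$ is smooth, and $\xi$ is a smooth submersion.
\item[(A2)] $\tau>0$, $\sigma>0$, $\e>0$ and $0<a<1$.
\item[(A3)] $i)$ $0<\al<1/(d+2)$; \quad $ii)$ $\al\le2/(5d-4)$.
\end{description}
Under (A1), the images of $dx$ and $\pi$ by $\xi$ have smooth positive densities. We assume nothing about the speed of the variables transverse to $\xi$, and none of the parameters in (A2) has to be small or large. The exponent $\al=1/(d+4)$ satisfies (A3) exactly when $d\le4$.

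We use the notation
\[
M_n=\max_{0\le k\le n}\|f_k\|_\infty,\qquad V_*=a\log(f+\e),\qquad c_*=\Big(\int fe^{-V_*}\Big)^{-1},
\]
\[
q=c_*fe^{-V_*},\qquad \nu=c_*\Big(\int fe^{V_*}\Big)^{-1}.
\]
Thus $q$ is the density of $\xi$ under $\pi_{V_*}$.

\subsection{Stability}\label{s21}

\begin{prop}[Growth of the estimator]\label{P1}
Under (A1)--(A3), with probability one,
\[
M_n=O\big((\log n)^{5/(1-a)}\big).
\]
\end{prop}

\subsection{Strong uniform convergence rate}\label{s22}

\begin{theor}[Strong uniform convergence rate]\label{T1}
Let (A1)--(A3) hold.
\begin{enumerate}
\item With probability one,
\[
\|f_n-f\|_\infty+\|F_n-F\|_\infty+\|V_n-V_*\|_\infty=O\left(n^{-2\al}+\sqrt{\frac{\log n}{n^{1-\al d}}}\right).
\]
\item With probability one, $S_n/n\to c_*$, $N_n/n\to\nu$ and $n^\al h_n\to\sigma\nu^{-\al}$.
\item For each bounded measurable $\varphi$ on $\X$, with probability one,
\[
\frac1n\sum_{k=1}^n\varphi(X_k)\to\pi_{V_*}(\varphi),\qquad \frac1{S_n}\sum_{k=1}^nw_k\varphi(X_k)\to\pi(\varphi).
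\]
\end{enumerate}
\end{theor}

For $\al=1/(d+4)$ and $d\le4$, the error is thus $O(n^{-2/(d+4)}\sqrt{\log n})$. This is the usual uniform rate of a Gaussian kernel estimator with the same bandwidth and independent data. The parameter $\e$ affects the limiting bias $V_*$, but not the limit of $F_n$.

Condition (A3)$ii)$ is used only in Proposition~\ref{P1}. For $d\ge5$ and $\al=1/(d+4)$, our proof gives the conclusions of Theorem~\ref{T1} almost surely on the event $\{\log M_n=o(\log n)\}$. We have not shown that this event has probability one. Kinetic Langevin dynamics is not covered either.

\subsection{Weak pointwise convergence rate and confidence intervals}\label{s23}

\begin{theor}[Pointwise convergence rate]\label{T2}
Let (A1)--(A3) hold, let $z\in\T^d$, and set $m(z)=\Delta f(z)/(2(1-2\al))$.
\begin{enumerate}
\item If $\al\ge1/(d+4)$, then
\[
\sqrt{nh_n^d}\,\big(f_n(z)-f(z)\big)\stackrel{\mathcal D}{\to}
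\mathcal N\left(\lambda\, m(z),\ \frac{f(z)^2}{(4\pi)^{d/2}(1+\al d)\,q(z)}\right),
\]
where $\lambda=(\sigma^{d+4}/\nu)^{1/2}$ if $\al=1/(d+4)$, and $\lambda=0$ otherwise.
\item If $\al<1/(d+4)$, then $h_n^{-2}(f_n(z)-f(z))\to m(z)$ with probability one.
\end{enumerate}
\end{theor}

The factors $1/(1-2\al)$ and $1/(1+\al d)$ are those found by Mokkadem, Pelletier and Slaoui (2009) for independent data and $n\g_n\to1$. The feedback multiplies their variance by $f(z)/q(z)$. This ratio is small on high free energy barriers when $\e$ is small, which quantifies the gain due to the bias. The stride $\tau$ and the transverse variables do not appear in the limit law, although they do affect how soon it is reached.

Undersmoothing, which (A3) allows for $d\le3$, gives error bars from a single run.

\begin{coro}\label{C1}
Let (A1)--(A3) hold with $\al>1/(d+4)$, and let $t>0$. The probability that $F(z)$ lies in the interval
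\[
F_n(z)\pm t\Big[(4\pi)^{d/2}(1+\al d)\,h_n^d\,S_n\,f_n(z)\,e^{-V_n(z)}\Big]^{-1/2}
\]
tends to $\mathbb P(|\mathcal N(0,1)|\le t)$.
\end{coro}

\section{Proofs}\label{s3}

In what follows $n\ge3$, $h_0=\sigma$, $\F_k=\sigma(Y_t,\,t\le k\tau)$, and $\|\cdot\|_p$ is the norm of $L^p(dx)$. The letter $C$ denotes deterministic constants, which may change from line to line and do not depend on $n$, $k$, $M$ or $z$. We write $P_V^t=e^{tL_V}$.

For $M\ge1$, let $\V(M)$ be the set of functions $V=a\log(g+\e)$, where $g$ is a smooth probability density on $\T^d$ with $g\le M$. Thus $V_k\in\V(M_k)$. For $V\in\V(M)$ we have
\[
\pi_V=c(V)e^{-V\circ\xi}\pi,\qquad c(V)=\Big(\int fe^{-V}\Big)^{-1}.
\]
Jensen's inequality gives $\int e^{-V}\ge(1+\e)^{-a}$. Therefore
\begin{equation}\label{dens}
\e^a\le e^V\le CM^a,\qquad \e^a\le c(V)\le C,\qquad \frac1{CM^a}\le\frac{d\pi_V}{dx}\le C .
\end{equation}

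We need three technical lemmas, which do not use (A3)$ii)$. The first concerns the dynamics with a frozen bias. Its bounds involve no derivative of $V$, apart from the difference $V-V'$ in \eqref{lip}.

\begin{lemma}\label{L1}
Let $V,V'\in\V(M)$, and set $R_V\psi=\sum_{k\ge1}(P_V^{k\tau}\psi-\pi_V(\psi))$. For bounded measurable $\psi$, $0<t\le\tau$ and $1<p\le2$,
\begin{align}
\|P^t_V\psi\|_\infty&\le CM^Ct^{-D/2}\pi_V(|\psi|),\label{ultra}\\
\|P_V^\tau\psi\|_\infty+\|R_V\psi\|_\infty&\le CM^C\|\psi\|_1,\label{res}\\
\|(R_{V'}-R_V)\psi\|_\infty&\le C_pM^C\|V'-V\|_{C^1}\|\psi\|_p.\label{lip}
\end{align}
\end{lemma}

The second lemma holds along every trajectory.

\begin{lemma}\label{L2}
For $1\le k\le n$,
\begin{gather}
\sigma n^{-\al}\le h_k\le\sigma,\qquad M_n\le Cn^{\al d},\qquad \sum_{i=1}^n\g_i\le C\log n,\label{crude}\\
\|V_k-V_{k-1}\|_\infty\le C\g_kn^{\al d},\qquad \|\nabla(V_k-V_{k-1})\|_\infty\le C\g_kn^{\al(d+1)}\log n,\label{incr}\\
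\g_k\le\frac{CM_{k-1}}k,\qquad \Big|\log\frac{h_k}{h_{k-1}}\Big|\le\frac{CM_{k-1}^2}k,\qquad h_k\le CM_{k-1}k^{-\al}.\label{slow}
\end{gather}
\end{lemma}

For the third lemma, write $P_k$, $\pi_k$, $R_k$, $c_k$ for $P^\tau_V$, $\pi_V$, $R_V$, $c(V)$ at $V=V_{k-1}$. By (A3)$i)$, we can fix $\beta$ such that
\[
\al(d+1)<\beta<(1+\al d)/2 .
\]

\begin{lemma}\label{L3}
Let $\psi_k$ be $\F_{k-1}$-measurable random functions on $\X$ such that, for a constant $A$,
\begin{equation}\label{adm}
\|\psi_k\|_1\le AM_{k-1}^A,\qquad \|\psi_k\|_\infty\le AM_{k-1}^Ak^{\al d},\qquad \|\psi_{k+1}-\psi_k\|_1\le AM_k^Ak^{\al d-1}.
\end{equation}
Set $u_k=\psi_k+R_k\psi_k$ and $D_k=u_k(X_k)-P_ku_k(X_{k-1})$. Then, with constants depending on $A$,
\begin{equation}\label{rem}
\Big|\sum_{k=1}^n\big(\psi_k(X_k)-\pi_k(\psi_k)-D_k\big)\Big|\le CM_n^Cn^\beta .
\end{equation}
Moreover, with probability at least $1-n^{-2d-2}$,
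\begin{equation}\label{mart}
\Big|\sum_{k=1}^nD_k\Big|+\Big|\sum_{k=1}^n\big(\psi_k(X_k)-P_k\psi_k(X_{k-1})\big)\Big|\le CM_n^C\sqrt{n^{1+\al d}\log n}.
\end{equation}
\end{lemma}

The lemmas are proved in Subsection~\ref{s31}, Proposition~\ref{P1} in Subsection~\ref{s32}, and the remaining results in Subsections~\ref{s33} and~\ref{s34}.

\subsection{Proof of Lemmas \ref{L1}--\ref{L3}}\label{s31}

\paragraph{Lemma \ref{L1}.}
The manifold $\X$ satisfies the Nash inequality
\[
\|\varphi\|_2^{2+4/D}\le A_0\big(\|\nabla\varphi\|_2^2+\|\varphi\|_2^2\big)\|\varphi\|_1^{4/D}
\]
for some $A_0$. By \eqref{dens}, the same inequality holds for $\pi_V$ with $A_0=CM^C$. For a symmetric Markov semigroup, it implies that the $L^1\to L^\infty$ norm at time $t$ is at most $C(A_0/t)^{D/2}e^t$ (Carlen, Kusuoka and Stroock (1987), Theorem 2.1). This gives \eqref{ultra}.

Similarly, the Poincar\'e inequality on $\X$ and \eqref{dens} show that $L_V$ has a spectral gap of at least $1/(CM)$. Since
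\[
P_V^{k\tau}-\pi_V=P_V^{\tau/2}\big(P_V^{(k-1)\tau}-\pi_V\big)P_V^{\tau/2},
\]
the $L^1(dx)\to L^\infty$ norm of this operator is at most $CM^Ce^{-(k-1)\tau/(CM)}$. Summing over $k$ gives \eqref{res}.

Set $\delta=\|V'-V\|_{C^1}$. If $\delta\ge1$, \eqref{lip} follows from \eqref{res}, so assume $\delta<1$. Let $\Lambda$ be the Girsanov density on $[0,\tau]$ of the $V'$-diffusion with respect to the $V$-diffusion. It is an exponential martingale whose integrand is bounded by $C\delta$. By Burkholder's inequality, $\Lambda-1$ has $L^{p/(p-1)}$ norm at most $C_p\delta$. H\"older's inequality and \eqref{res} then yield
\[
|P^\tau_{V'}\psi-P^\tau_V\psi|\le C_p\delta\,(P^\tau_V|\psi|^p)^{1/p}\le C_pM^C\delta\|\psi\|_p .
\]
Also $|\pi_{V'}(\psi)-\pi_V(\psi)|\le C\delta\|\psi\|_1$. Put $Q_V=P_V^\tau-\pi_V$, so that $I+R_V=(I-Q_V)^{-1}$ and
\[
R_{V'}-R_V=(I+R_{V'})(Q_{V'}-Q_V)(I+R_V).
\]
By \eqref{res}, the outer factors have norm at most $CM^C$ on $L^\infty$ and on $L^p$. This proves \eqref{lip}.

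\paragraph{Lemma \ref{L2}.}
Let $|y|$ be the distance to $0$ in $\T^d$. For $\sigma n^{-\al}\le h\le\sigma$, the Gaussian kernel satisfies
\begin{equation}\label{ker}
\begin{gathered}
K_h(y)\le C(|y|+h)^{-d},\qquad |h\,\partial_hK_h|\le CK_{2h},\\
|\nabla K_h|\le Ch^{-d-1},\qquad |\nabla K_h|\le Ch^{-1}(\log n)K_h+C.
\end{gathered}
\end{equation}
For the last bound, separate the terms of the series defining $K_h$ according to whether $|y+m|\le h\log n$ or not.

Since $1\le N_k\le k$, we have $\sigma n^{-\al}\le h_k\le\sigma$. For $k\ge1$, $f_k$ is a convex combination of translates of $K_{h_1},\dots,K_{h_k}$. Hence
\[
f_k\le Cn^{\al d},\qquad |\nabla f_k|\le Cn^{\al(d+1)},\qquad |\nabla f_k|\le Cn^\al(\log n)(f_k+\e).
\]
It follows that $\e^a\le w_k\le Cn$, and so $\sum_{i\le n}\g_i\le1+\log(S_n/S_1)\le C\log n$. This proves \eqref{crude}.

By \eqref{sa}, $|f_k-f_{k-1}|\le C\g_kn^{\al d}$ and $|\nabla(f_k-f_{k-1})|\le C\g_kn^{\al(d+1)}$. We obtain \eqref{incr} from \eqref{bias} and the identity
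\[
\frac{\nabla(V_k-V_{k-1})}a=\frac{\nabla(f_k-f_{k-1})}{f_k+\e}-\frac{\nabla f_{k-1}}{f_{k-1}+\e}\cdot\frac{f_k-f_{k-1}}{f_k+\e}.
\]

Finally, $\e^a\le w_i\le CM_{k-1}$ for $i\le k$. This bounds $\g_k$. For $k\ge2$ it also bounds the relative increments of $S_k$ and of $\sum_{i\le k}w_i^2$ by $CM_{k-1}^2/k$, while $h_1=h_0$. Together with $N_k\ge S_k/\max_{i\le k}w_i$, this gives \eqref{slow}.

\paragraph{Lemma \ref{L3}.}
We have $P_ku_k=\pi_k(\psi_k)+R_k\psi_k$, so that
\[
\psi_k(X_k)-\pi_k(\psi_k)-D_k=R_k\psi_k(X_{k-1})-R_k\psi_k(X_k).
\]
Sum by parts. By \eqref{res}, the two boundary terms are at most $CM_n^C$. The other terms are bounded by
\[
\|R_{k+1}(\psi_{k+1}-\psi_k)\|_\infty+\|(R_{k+1}-R_k)\psi_k\|_\infty\le C_pM_n^Ck^{\al(d+1)-1+\al d(1-1/p)}\log(k+2).
\]
Here we used \eqref{res}, \eqref{lip}, \eqref{incr}, \eqref{slow}, and the bound $\|\psi_k\|_p\le AM_n^Ak^{\al d(1-1/p)}$, which follows from \eqref{adm} by interpolation. Taking $p$ close to $1$ gives \eqref{rem}.

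Fix $M\ge1$. For $k\le n$, the martingale differences $D_k\mathbf 1_{\{M_{k-1}\le M\}}$ are bounded by $b=CM^Cn^{\al d}$. On $\{M_{k-1}\le M\}$, \eqref{res} gives
\[
P_ku_k^2\le CM^C\|u_k\|_1\|u_k\|_\infty\le CM^Cn^{\al d},
\]
so their conditional variances add up to at most $v=CM^Cn^{1+\al d}$. By Freedman's (1975) inequality, their sum exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2v+2by))$. Take $y=CM^C\sqrt{n^{1+\al d}\log n}$, recall that $\al d<1$, and sum over the $O(\log n)$ powers of two $M\le Cn^{\al d}$. The same argument applies with $\psi_k$ in place of $u_k$, and \eqref{mart} follows.

\subsection{Proof of Proposition \ref{P1}}\label{s32}

Fix $n$, a point $z\in\T^d$ and a level $M$ with $1\le M\le Cn$. Set
\[
\ell=n^{-\al},\qquad B=\big\lceil(n\ell^{d+1})^{2/3}\big\rceil,\qquad \Gamma(x)=(|z-\xi(x)|+\ell)^{-d},\qquad G_V=e^{V\circ\xi}\,\Gamma .
\]
By \eqref{ker} and \eqref{crude},
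\begin{equation}\label{env}
S_nf_n(z')=\sum_{k=1}^nw_kK_{h_k}(z'-Z_k)\le C\sum_{k=1}^nG_{V_{k-1}}(X_k)\qquad\text{whenever }|z'-z|\le\ell .
\end{equation}
The choice of $B$ ensures that
\begin{equation}\label{B}
B\ell^{-d}\le Cn,\qquad \frac Bn\,\ell^{-d-1}\le CB^{-1/2}.
\end{equation}
For $V\in\V(M)$ we have $0\le G_V\le CM^a\ell^{-d}$. We bound the last sum in \eqref{env} in four steps.

\paragraph{Step 1: exponential moment for a frozen bias.}
We show that there is a constant $C_1$ such that, with $\theta=1/(C_1BM^a)$, the diffusion with generator $L_V$, $V\in\V(M)$, satisfies
\begin{equation}\label{FK}
\sup_x\ \log\E^V_x\exp\Big(\theta\int_0^{B\tau}G_V(Y_t)\,dt\Big)\le C\log n .
\end{equation}

Let $s=\max(d,3)/2$. The $L^s(\T^d)$ norm of $(|\cdot|+\ell)^{-d}$ is at most $C\kappa$, where $\kappa=\ell^{-d(1-1/s)}$. We claim that $\kappa\le B$.
\begin{itemize}
\item If $d\le2$, then $\kappa\le\ell^{-2/3}$, and $n\ell^{d+1}\ge\ell^{-1}$ by (A3)$i)$.
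\item If $d\ge3$, then $\kappa=\ell^{2-d}$, and the inequality $\kappa\le(n\ell^{d+1})^{2/3}$ is exactly (A3)$ii)$.
\end{itemize}
Cover $\X$ by finitely many coordinate boxes in which $\xi$ is the projection on the first $d$ coordinates. In these $d$ variables, apply H\"older's inequality and the Sobolev embedding $H^1\subset L^{2s/(s-1)}$. Integrating over the other variables gives
\begin{equation}\label{sob}
\int\Gamma\varphi^2dx\le CB\big(\|\varphi\|_2^2+\|\nabla\varphi\|_2^2\big),\qquad\varphi\in H^1(\X).
\end{equation}

Now assume $\pi_V(\varphi^2)=1$, and put $\bar\varphi=\pi_V(\varphi)$, so that $|\bar\varphi|\le1$. Since $d\pi_V/dx\le C$, the Poincar\'e inequality on $\X$ yields
\[
\Big|\bar\varphi-\int\varphi\,dx\Big|\le C\|\nabla\varphi\|_2,\qquad\text{and hence}\qquad\|\varphi-\bar\varphi\|_2\le C\|\nabla\varphi\|_2 .
\]
Moreover $\int\Gamma dx\le C\log n$. The factor $e^{V\circ\xi}$ in $G_V$ cancels the bias in $\pi_V$. Applying \eqref{sob} to $\varphi-\bar\varphi$, and then \eqref{dens}, we get
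\[
\pi_V(G_V\varphi^2)=c(V)\,\pi(\Gamma\varphi^2)\le C\log n+CB\|\nabla\varphi\|_2^2\le C\log n+C_1BM^a\,\pi_V(|\nabla\varphi|^2).
\]
This defines $C_1$. It shows that the spectrum of the self-adjoint operator $L_V+\theta G_V$ on $L^2(\pi_V)$ lies below $C\theta\log n$. Since $\theta B\le C$, we obtain $\|e^{t(L_V+\theta G_V)}1\|_{L^2(\pi_V)}\le n^C$ for $t\le B\tau$.

Let $t_0=\tau/n$. Then $\theta t_0\|G_V\|_\infty\le C$. By the Markov property and the Feynman--Kac formula, the expectation in \eqref{FK} is at most
\[
C\,P_V^{t_0}\big(e^{(B\tau-t_0)(L_V+\theta G_V)}1\big)(x).
\]
This is at most $n^C$ by \eqref{ultra}, which proves \eqref{FK}.

\paragraph{Step 2: from observation times to time integrals.}
We show that, for $V\in\V(M)$ and $x\in\X$,
\begin{equation}\label{time}
P_V^\tau G_V(x)\le C(\log n)^2\int_0^\tau P_V^tG_V(x)\,dt+C .
\end{equation}
Write
\[
g(t)=P_V^tG_V(x)=P_V^{\tau/8}\big(e^{(t-\tau/8)L_V}G_V\big)(x).
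\]
By the spectral theorem and \eqref{ultra}, $g$ extends to a holomorphic function on $\{\mathrm{Re}\,t>\tau/8\}$, bounded by $n^C$. Expand it in the disc of centre $3\tau/4$ and radius $\tau/2$. On $I=[\tau/2,\tau]$, it is within $1/n$ of a Taylor polynomial $\mathcal P$ of degree $r\le C\log n$.

Expanding $\mathcal P$ in Legendre polynomials, which are bounded by $1$, gives
\[
\sup_I|\mathcal P|\le\frac{(r+1)^2}{|I|}\int_I|\mathcal P| .
\]
Since $g\ge0$ on $[0,\tau]$, \eqref{time} follows.

\paragraph{Step 3: blocks.}
Let $T=\inf\{k:\|f_k\|_\infty>M\}$. Define stopping times by $m_0=0$ and
\[
m_{j+1}=n\wedge T\wedge(m_j+B)\wedge\inf\Big\{k>m_j:\sum_{i=m_j+1}^k\g_i>\frac Bn\Big\}.
\]
Every nonempty block $\{m_j+1,\dots,m_{j+1}\}$, except perhaps the last, has $B$ elements or total stepsize larger than $B/n$. By \eqref{crude}, the number of nonempty blocks is thus at most a deterministic integer $J\le C(n/B)\log n$. Set
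\[
\zeta_j=\sum_{k=m_j+1}^{m_{j+1}}G_{V_{k-1}}(X_k).
\]
For $k$ in a block we have $V_{k-1}\in\V(M)$. Hence, by \eqref{B},
\begin{equation}\label{zeta1}
0\le\zeta_j\le CBM^a\ell^{-d}\le CnM^a .
\end{equation}

Condition on $\F_{m_j}$, assume that the block is nonempty, and put $V=V_{m_j}$. For $k$ in the block, $\sum_{i=m_j+1}^{k-1}\g_i\le B/n$. So \eqref{incr} and \eqref{B} give
\begin{equation}\label{close}
\|V_{k-1}-V\|_\infty\le C,\qquad\|\nabla(V_{k-1}-V)\|_\infty\le CB^{-1/2}\log n .
\end{equation}
Consider the path of duration $B\tau$ that follows $Y$ on $[m_j\tau,m_{j+1}\tau]$ and then continues with generator $L_V$. Let $\mathbb Q$ be its conditional law, and let $\mathbb Q_0$ be the law of the $V$-diffusion with the same starting point. By Girsanov's theorem and \eqref{close}, the relative entropy satisfies
\[
H(\mathbb Q\,|\,\mathbb Q_0)\le CB\tau\,(B^{-1/2}\log n)^2\le C(\log n)^2 .
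\]
Apply the entropy inequality $\E_{\mathbb Q}\Phi\le H(\mathbb Q\,|\,\mathbb Q_0)+\log\E_{\mathbb Q_0}e^\Phi$ to $\Phi=\theta\int_0^{B\tau}G_V(Y_t)\,dt$. With \eqref{FK} and $G_V\ge0$, we obtain
\[
\E\Big[\int_{m_j\tau}^{m_{j+1}\tau}G_V(Y_t)\,dt\ \Big|\ \F_{m_j}\Big]\le CBM^a(\log n)^2 .
\]
The event that $k$ belongs to the block is $\F_{k-1}$-measurable, and on this event $G_{V_{k-1}}\le CG_V$ by \eqref{close}. Applying \eqref{time} to $V_{k-1}$ for each such $k$ therefore yields
\begin{equation}\label{zeta2}
\E[\zeta_j\,|\,\F_{m_j}]\le CBM^a(\log n)^4 .
\end{equation}

\paragraph{Step 4: conclusion.}
Let $y$ and $\mu$ be the final upper bounds in \eqref{zeta1} and \eqref{zeta2}. Since $e^u\le1+2u$ on $[0,1]$, we have $\E[e^{\zeta_j/y}\,|\,\F_{m_j}]\le e^{2\mu/y}$. By Markov's inequality, with probability at least $1-n^{-3}$,
\[
\sum_{j<J}\zeta_j\le2J\mu+3y\log n\le CnM^a(\log n)^5 .
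\]
On $\{M_{n-1}\le M\}$ we have $T\ge n$, so the blocks cover $\{1,\dots,n\}$.

Now let $z$ range over an $\ell$-net of $\T^d$ with $O(n^{\al d})$ points, and $M$ over the powers of two up to $Cn^{\al d}$. The exceptional probabilities are summable in $n$. We use the power $M$ with $M_{n-1}\le M<2M_{n-1}$, together with \eqref{env} and $S_n\ge n\e^a$. The Borel--Cantelli lemma shows that, almost surely, there is $n_0$ such that
\[
\|f_n\|_\infty\le C(\log n)^5M_{n-1}^a\qquad\text{for all }n>n_0 .
\]
As $a<1$, induction gives $M_n\le\max\{M_{n_0},[C(\log n)^5]^{1/(1-a)}\}$. This proves Proposition~\ref{P1}.

\subsection{Proof of Theorem \ref{T1}}\label{s33}

For $z\in\T^d$, set
\[
\psi_k^z(x)=e^{V_{k-1}(\xi(x))}\big[K_{h_{k-1}}(z-\xi(x))-f(z)\big].
\]
We use $h_{k-1}$ because $h_k$ is not $\F_{k-1}$-measurable. By \eqref{dens}, Lemma~\ref{L2} and \eqref{ker},
\begin{gather*}
\|e^{V_k}-e^{V_{k-1}}\|_\infty\le CM_k^2k^{\al d-1},\\
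\|K_{h_k}-K_{h_{k-1}}\|_{L^1(\T^d)}\le CM_k^2k^{-1},\qquad\|K_{h_k}-K_{h_{k-1}}\|_\infty\le CM_k^2k^{\al d-1}.
\end{gather*}
Thus $(\psi_k^z)$ satisfies \eqref{adm}, with $A$ independent of $z$, and
\[
S_n\big(f_n(z)-f(z)\big)=\sum_{k=1}^n\psi_k^z(X_k)+O(M_n^3n^{\al d}).
\]
The weight cancels the bias, so that $\pi_k(\psi_k^z)=c_k(K_{h_{k-1}}*f-f)(z)$. Let $D_k^z$ be the martingale differences given by Lemma~\ref{L3}. Then, uniformly in $z$,
\begin{equation}\label{dec}
S_n\big(f_n(z)-f(z)\big)=\sum_{k=1}^nD_k^z+\sum_{k=1}^nc_k\,(K_{h_{k-1}}*f-f)(z)+O(M_n^Cn^\beta).
\end{equation}
Since $f$ is smooth,
\begin{equation}\label{tay}
\big\|K_h*f-f-\tfrac12h^2\Delta f\big\|_\infty\le Ch^4 .
\end{equation}
By \eqref{dens}, \eqref{slow} and $\al<1/2$, the second sum in \eqref{dec} is at most $CM_n^2n^{1-2\al}$ in absolute value.

Apply \eqref{mart} at the $n^{2d}$ points of the grid of mesh $n^{-2}$, and note that $\|\nabla(f_n-f)\|_\infty\le Cn$. Since $S_n\ge n\e^a$, the Borel--Cantelli lemma gives, almost surely and for large $n$,
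\begin{equation}\label{boot}
\|f_n-f\|_\infty\le CM_n^C\left(n^{-2\al}+\sqrt{\frac{\log n}{n^{1-\al d}}}\right).
\end{equation}
By Proposition~\ref{P1}, the right-hand side tends to zero. Hence $\sup_nM_n<\infty$ almost surely, and a second use of \eqref{boot} gives the announced rate for $f_n$. The rates for $F_n$ and $V_n$ follow because $\min f>0$. This proves Part 1.

For bounded measurable $\varphi$ and $j\in\{0,1,2\}$, the functions $\psi_k=e^{jV_{k-1}\circ\xi}\varphi$ also satisfy \eqref{adm}. Lemma~\ref{L3} and Part 1 give, almost surely,
\[
\frac1n\sum_{k=1}^nw_k^j\varphi(X_k)\to\pi_{V_*}\big(e^{jV_*\circ\xi}\varphi\big)=c_*\,\pi\big(e^{(j-1)V_*\circ\xi}\varphi\big).
\]
Taking $\varphi=1$ and $j=1,2$ yields Part 2. Taking $j=0,1$ then yields Part 3.

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}\label{s34}

By Theorem~\ref{T1}, almost surely, $(M_n)$ is bounded, $c_k\to c_*$, $S_n\sim c_*n$, and $h_k\sim bk^{-\al}$ with $b=\sigma\nu^{-\al}$. In view of \eqref{tay}, the decomposition \eqref{dec} becomes
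\begin{equation}\label{dec2}
f_n(z)-f(z)=\frac1{S_n}\sum_{k=1}^nD_k^z+h_n^2\big(m(z)+o(1)\big)+O(n^{\beta-1})\qquad\text{a.s.}
\end{equation}
If $\al<1/(d+4)$, the first and last terms are $o(h_n^2)$, by \eqref{mart} and the choice of $\beta$. This proves Part 2.

We turn to Part 1. By \eqref{res}, $R_k\psi_k^z$ and $P_k|\psi_k^z|$ are almost surely bounded, uniformly in $k$. Hence
\[
\E[(D_k^z)^2\,|\,\F_{k-1}]=k^{\al d}P_k\chi_k(X_{k-1})+O(1),\qquad\text{where }\chi_k=k^{-\al d}(\psi_k^z)^2 .
\]
Since $(\psi_k^z)$ satisfies \eqref{adm}, so does $(\chi_k)$, with a larger $A$. Combining \eqref{rem} with both bounds in \eqref{mart}, we get
\[
\frac1n\sum_{k=1}^n\big(P_k\chi_k(X_{k-1})-\pi_k(\chi_k)\big)\to0\qquad\text{a.s.}
\]
Moreover, $h^dK_h^2$ concentrates at $0$ as $h\to0$, with total mass tending to $(4\pi)^{-d/2}$. As $V_k\to V_*$ uniformly,
\begin{align*}
\pi_k(\chi_k)&=c_kk^{-\al d}\int f(y)e^{V_{k-1}(y)}\big[K_{h_{k-1}}(z-y)-f(z)\big]^2dy\\
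&\to v:=\frac{c_*f(z)e^{V_*(z)}}{(4\pi)^{d/2}b^d}.
\end{align*}
So $P_k\chi_k(X_{k-1})$ tends to $v$ in Ces\`aro mean. Summation by parts gives
\[
n^{-1-\al d}\sum_{k=1}^n\E[(D_k^z)^2\,|\,\F_{k-1}]\to\frac v{1+\al d}\qquad\text{a.s.}
\]

Each $D_k^z$ is a bounded random variable, by \eqref{crude}. It also satisfies $|D_k^z|\le CM_{k-1}^Ck^{\al d}$. This bound is predictable, and its maximum over $k\le n$ is almost surely $o(n^{(1+\al d)/2})$. The conditional Lindeberg condition therefore holds. A square integrable martingale array that satisfies this condition, and whose conditional variance tends to a constant, is asymptotically normal with that variance (Hall and Heyde (1980), Corollary 3.1). Thus
\[
n^{-(1+\al d)/2}\sum_{k=1}^nD_k^z\stackrel{\mathcal D}{\to}\mathcal N\Big(0,\frac v{1+\al d}\Big).
\]

Multiply \eqref{dec2} by $\sqrt{nh_n^d}$. The last term tends to zero because $\beta<(1+\al d)/2$. The second term tends to $\lambda m(z)$, because $nh_n^{d+4}\to\lambda^2$. By Slutsky's lemma, the first term is asymptotically centered normal with variance
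\[
\frac{b^dv}{c_*^2(1+\al d)}=\frac{f(z)^2}{(4\pi)^{d/2}(1+\al d)\,q(z)} .
\]
This proves Part 1.

Finally, for $\al>1/(d+4)$, the delta method shows that $\sqrt{nh_n^d}\,(F_n(z)-F(z))$ is asymptotically centered normal with variance $[(4\pi)^{d/2}(1+\al d)q(z)]^{-1}$. By Theorem~\ref{T1}, $n^{-1}S_nf_n(z)e^{-V_n(z)}\to q(z)$ almost surely. Corollary~\ref{C1} follows.

\end{document}
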